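\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Leb}{\mathcal L^1}
\newcommand{\Hau}{\mathcal H^1}
\newcommand{\Net}{\mathcal N}
\newcommand{\En}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Lc}{\mathbf L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mx}[2]{\ensuremath{(\mathrm M_{#1}^{#2})}}
\newcommand{\Step}[1]{\par\smallskip\noindent\texttt{#1}\par}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
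\newtheorem{rem}[equation]{Remark}

\begin{document}
\title{A characterization of the blow-ups of differentiability spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, up to a biLipschitz distortion arbitrarily close to $1$, which
spaces occur as blow-ups at generic points of differentiability spaces. They
are the doubling spaces that are swept out by gradient lines of a Lipschitz
function and satisfy a weak-type $L^2$ inequality for difference quotients.
The distortion cannot be removed. We also show that, for each Banach space
$V$, differentiability of $V$-valued Lipschitz maps passes to blow-ups. Both
results strengthen Schioppa's theorem that generic blow-ups of
differentiability spaces are differentiability spaces.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection*{Background}
Cheeger \cite{Ch} extended Rademacher's Theorem to PI-spaces, that is, to
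doubling metric measure spaces with a Poincar\'e inequality. Spaces in which
the conclusion of his theorem holds are called (Lipschitz) differentiability
spaces. Keith \cite{Ke} showed that a Lip-lip inequality can replace the
Poincar\'e inequality, and Bate \cite{Ba} described differentiability spaces
through Alberti representations. Cheeger, Kleiner and Schioppa \cite{CKS}
proved that their generic blow-ups have Alberti representations by geodesic
lines, and asked whether these blow-ups are PI-spaces, or at least
differentiability spaces. Schioppa \cite{Sc} answered the second question
positively. This is the theorem that we improve.

The answer to the first question depends on the targets that one can
differentiate. Suppose that Lipschitz maps into all Banach spaces with the
Radon-Nikodym property (RNP) are a.e.~differentiable, as happens on PI-spaces
\cite{CK09}. Bate and Li \cite{BL} proved that the same then holds on generic
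blow-ups, and Eriksson-Bique \cite{EB} proved that these are PI-spaces. In
contrast, Schioppa \cite{ScEx} found a differentiability space with a
disconnected blow-up at almost every point. Bate and Wald \cite{BW}
constructed, for each $s>2$, a space that differentiates $\ell^q$-valued maps
for $2\le q<s$ but not for $q>s$. Differentiability into a fixed RNP target is
characterized in terms of curve fragments by Caama\~no, Eriksson-Bique and
Soultanis \cite{CES}.

Two questions arise. Which spaces actually occur as generic blow-ups? Does
differentiability into one given Banach space pass to blow-ups? We know of no
earlier answer to either.

\subsection*{Results}
For a map $F$ from a metric space to a Banach space let
\begin{equation}\label{eq:M}
MF(x)=\sup_{y\ne x}\frac{\|F(y)-F(x)\|}{d(x,y)}.
\end{equation}
We call a complete metric space $Y$ with a doubling measure $\nu$
\textbf{admissible} if:
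\begin{description}
\item[(Rule)] there is a $1$-Lipschitz $\psi:Y\to\R$ such that $\nu$ is a
superposition of the length measures of geodesic lines along which $\psi$
grows with unit speed;
\item[(Max)] for each $\alpha>0$ there is a $C(\alpha)$ such that every
compactly supported $1$-Lipschitz $f:Y\to\R$ satisfies
\[
\nu(\{Mf>\alpha\})\le C(\alpha)\int_Y(\Lip f)^2\,d\nu .
\]
\end{description}
Our main result, Theorem~\ref{thm:main}, has three parts. At almost every
point of a differentiability space without isolated points, all blow-ups are
admissible. Every admissible space is a differentiability space. Finally, if
$(Y,d,\nu)$ is admissible and $\lambda<1$, then, after replacing $d$ with a
metric between $\lambda d$ and $d$, it is a blow-up at almost every point of a
compact differentiability space of analytic dimension one.

The first two parts contain the theorem of \cite{Sc}. The third shows that no
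further property invariant under biLipschitz changes of the metric can be
added to the conclusion. One cannot take $\lambda=1$
(Theorem~\ref{thm:strip}), although for products with a line the
characterization is exact (Corollary~\ref{cor:prod}). We do not obtain an
isometric description in general. As an illustration, two copies of $\R^n$
whose origins are placed at distance one form a differentiability space for
every $n$, but an admissible space exactly when $n\ge3$.

Our second result, Theorem~\ref{thm:banach}, says that if $X$ differentiates
$V$-valued maps, then its generic blow-ups differentiate maps into every RNP
space that is finitely representable in $V$. The case $V=\R$ is the theorem of
\cite{Sc}. The case $V=(\bigoplus_n\ell_\infty^n)_{\ell^1}$ contains the
stability theorem of \cite{BL}.

To prove \textbf{(Max)} we use the scheme of lifting and gluing tiles from
\cite{Sc}, which builds on constructions in \cite{Ba}. Our tiles may be bad on
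an arbitrarily small fraction of a ball, and we combine them with random
signs, as in Stein's maximal principle \cite{St}. On shortcut Laakso spaces,
orthogonality is used to build non-differentiable functions in \cite{BW},
where the idea is credited to Eriksson-Bique. The spaces with a prescribed
blow-up are fibre products of graphs, related to those of Laakso \cite{La} and
of Cheeger and Kleiner \cite{CK15}; averaging over fibres is taken from
\cite{CK15}. The idea of proving differentiability by summing orthogonal
energy increments comes from \cite{ScEx,BW}. The new point in this part is a
discretization of an arbitrary admissible space by a flow, in which
\textbf{(Max)} survives with uniform constants.

\subsection*{Organization}
Section~\ref{sec:back} collects definitions and known results.
Section~\ref{sec:tiles} proves the maximal inequality on blow-ups, and
Section~\ref{sec:diff} deduces differentiability from it.
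Section~\ref{sec:real} constructs spaces with a prescribed blow-up.
Section~\ref{sec:main} contains the main theorems, their sharpness and
examples.

\subsection*{Notational conventions}
We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for
$a\lesssim b\lesssim a$; each proof says what $C$ may depend on. Open and
closed balls are $B(x,r)$ and $\bar B(x,r)$, and $\Lc(F)$ is the global
Lipschitz constant of $F$. Metric measure spaces are complete and separable,
with a nonzero Borel measure that is finite on bounded sets. A doubling
measure is positive on all balls. Banach spaces are real and nonzero.

\section{Background Material}\label{sec:back}
\subsection{Differentiability spaces}
For a continuous Banach-valued map $F$ let
\[
\Var F(x,r)=\frac1r\sup_{y\in B(x,r)}\|F(y)-F(x)\|,
\]
and let $\Lip F(x)$ and $\lip F(x)$ be its upper and lower limits as
$r\searrow0$. The function $MF$ is lower semicontinuous, and
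$\Lip F\le MF\le\Lc(F)$.

\begin{defn}[Differentiability spaces]
A \textbf{chart} is a Borel set $U\subset X$ with a Lipschitz map
$\varphi:X\to\R^N$ such that $\xi\mapsto\Lip(\xi\cdot\varphi)(x)$ is a norm
for each $x\in U$. A map $F:X\to V$ is \textbf{differentiable} at $x\in U$ if
$\Lip(F-T\circ\varphi)(x)=0$ for a linear map $T=dF(x)$. We call $(X,\mu)$ a
\textbf{$V$-differentiability space} if countably many charts cover almost all
of $X$, and every Lipschitz $F:X\to V$ is differentiable a.e.~on each of them.
For $V=\R$ we speak of a \textbf{differentiability space}.
\end{defn}

A $V$-differentiability space is a differentiability space with the same
charts. We always subdivide charts so that $\mu(U)<\infty$ and
$\Lip(\xi\cdot\varphi)\ge c|\xi|$ on $U$ for some $c>0$.

\begin{thm}[Known results]\label{thm:known}
Let $(X,\mu)$ be a differentiability space.
\begin{description}
\item[(Por)] \cite{BS}; porous sets are null and $\mu$ is asymptotically
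doubling. Hence, if $K$ is Borel, at a.e.~$x\in K$ one has
$\dist(y,K)=o(d(x,y))$ as $y\to x$. The theorems of Vitali and Lebesgue hold
for $\mu$ \cite[Sec.~3.4]{HKST}.
\item[(Lip)] \cite{ScDer,CKS}; $\Lip f=\lip f$ a.e.~for each real Lipschitz
function $f$.
\item[(Weak)] \cite{ScDer,BES}; if $f_j\to f$ pointwise and
$\sup_j\Lc(f_j)<\infty$, then $df_j\to df$ weak* in $L^\infty$ on each chart.
By Mazur's Lemma, a bound $\Lip f_j\le\eps$ that holds a.e.~on a Borel set
therefore passes to $f$.
\item[(Sub)] \cite{Ba,BL}; almost all of $X$ is covered by countably many
compact sets $K$, each of which is metrically doubling and lies in one chart.
If $X$ is a $V$-differentiability space, so is $(K,\mu|_K)$, with the same
chart. If $X$ has no isolated points, charts of positive measure have $N\ge1$.
\end{description}
\end{thm}

We also use two results in other directions. By Keith \cite{Ke}, a complete
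space with a doubling measure is a differentiability space if, for some
constant $C$, each real Lipschitz function satisfies $\Lip f\le C\lip f$ a.e.
By Lee and Naor \cite{LN}, a Banach-valued Lipschitz map on a subset of a
doubling metric space has a Lipschitz extension to the whole space.

\subsection{Blow-ups}
A pointed space $(Y,\nu,o)$ is a \textbf{blow-up} of $(X,\mu)$ at $x$ if, for
some $r_n\searrow0$ and $c_n>0$, the spaces $X_n=(X,d/r_n)$ with the measures
$\mu_n=c_n\mu$ converge to it in the pointed measured Gromov-Hausdorff sense.
This means that all the spaces embed isometrically in a \textbf{container} $Z$
in which the basepoints converge to $o$, $X_n\to Y$ in the Hausdorff sense on
bounded sets, and $\mu_n\to\nu$ against bounded continuous functions with
bounded support. Thus $\nu$ matters only up to a constant factor.

We call a differentiability space \textbf{reduced} if it is one of the pieces
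$(K,\mu|_K)$ in \textbf{(Sub)}. By \textbf{(Por)}, at a.e.~$x\in K$ each
blow-up of $X$ is a blow-up of $K$. It therefore suffices to prove statements
about blow-ups at almost every point for reduced spaces.

\begin{defn}[Ruled spaces]
Let $\psi:Y\to\R$ be $1$-Lipschitz, and let $\Gamma$ be the space of
$1$-Lipschitz maps $\gamma:\R\to Y$ with $\psi(\gamma(t))=t$ for all $t$. Its
elements are called \textbf{lines}. We say that $\psi$ \textbf{rules}
$(Y,\nu)$ if $\nu=\int_\Gamma\gamma_\#\Leb\,dQ(\gamma)$ for some Borel measure
$Q$. This is the precise meaning of \textbf{(Rule)}.
\end{defn}

\begin{thm}[{\cite[Secs.~1 and 7]{CKS}; see also \cite[Sec.~3.2]{Sc}}]
\label{thm:cks}
Let $(X,\mu)$ be reduced, with chart $\varphi$. For a.e.~$x$ there is a $D_x$
such that each blow-up $(Y,\nu,o)$ at $x$ has the following properties. The
measure $\nu$ is $D_x$-doubling. Along a subsequence, the maps
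$\varphi_n=(\varphi-\varphi(x))/r_n$ converge to a map $\hat\varphi:Y\to\R^N$,
and $\xi\cdot\hat\varphi$ rules $(Y,\nu)$ whenever
$\Lip(\xi\cdot\varphi)(x)=1$.
\end{thm}

The constant $D_x$ is uniform because, by \textbf{(Por)}, a.e.~$x$ is a
non-porosity point of a set on which the doubling inequality holds with a
fixed constant below a fixed scale.

\subsection{The maximal inequality}
\begin{defn}
A space $(Y,\nu)$ satisfies \Mx{p}{V} if for each $\alpha>0$ there is a
$C(\alpha)$ such that every compactly supported $1$-Lipschitz $F:Y\to V$
satisfies
\[
\nu(\{MF>\alpha\})\le C(\alpha)\int_Y(\Lip F)^p\,d\nu .
\]
\end{defn}

Thus \textbf{(Max)} is \Mx{2}{\R}. These conditions are invariant under
biLipschitz changes of the metric, and for $p\ge1$ the condition \Mx{p}{V}
implies \Mx{1}{V} and \Mx{1}{\R}.

\begin{rem}\label{rem:PI}
PI-spaces satisfy \textbf{(Max)}. Indeed, for large $q\ge2$, Morrey's
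inequality \cite[Thm.~5.1]{HK} bounds $(Mf)^q$ by a multiple of the
Hardy-Littlewood maximal function of $(\Lip f)^q$, and
$(\Lip f)^q\le(\Lip f)^2$ when $\Lc(f)\le1$.
\end{rem}

\section{Sparse tiles and the maximal inequality}\label{sec:tiles}
In this section $(X,\mu)$ is a reduced $V$-differentiability space with chart
$\varphi$, and $V$ has Rademacher type $p\in[1,2]$. Every Banach space has
type $1$, and $\R$ has type $2$. We use only the following consequence: if
$\sum_k\|v_k\|^p<\infty$, then $\sum_k\pm v_k$ converges for almost every
choice of signs.

\subsection{Gluing}
\begin{lem}\label{lem:step}
If $F:X\to V$ is continuous, then $\Lip F=\lip F$ a.e.~on $\{\Lip F<\infty\}$.
\end{lem}
\begin{proof}
Since $F$ is bounded, this set is the union of the closed sets
$K_n=\{MF\le n\}$. Let $\tilde F$ be a Lipschitz extension of $F|_{K_n}$. Then
$\|F-\tilde F\|\le(n+\Lc(\tilde F))\dist(\cdot,K_n)$, so
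$\Lip(F-\tilde F)=0$ a.e.~on $K_n$ by \textbf{(Por)}. We may thus assume that
$F$ is Lipschitz.

By \textbf{(Lip)}, applied to rational $\xi$, at a.e.~$x$ one has
$\Lip(\xi\cdot\varphi)(x)=\lip(\xi\cdot\varphi)(x)$ for all $\xi$. Let $F$ have
differential $T$ at such a point. Then $\Lip F(x)=\|Tw\|$ for some limit $w$
of quotients $(\varphi(y)-\varphi(x))/d(x,y)$ with $y\to x$. If $\ell$ is a
unit functional norming $Tw$, then at $x$
\[
\Lip F\le\Lip(\ell T\varphi)=\lip(\ell T\varphi)\le\lip(T\varphi)=\lip F.
\qedhere
\]
\end{proof}

\begin{defn}[Sparse tiles]
An \textbf{$[\alpha,\eps,\rho,r]$-tile} at $x$ is a pair $(f,A)$ such that,
with $B=\bar B(x,r)$:
\begin{description}
\item[(T1)] $f:X\to V$ is $1$-Lipschitz, vanishes outside $B$, and
$\|f\|_\infty\le r$;
\item[(T2)] $A\subset B$ is compact and $\mu(A)\ge\rho\mu(B)$;
\item[(T3)] each $z\in A$ has a $z'\in B$ with
$\|f(z)-f(z')\|>\alpha d(z,z')$;
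\item[(T4)] $\int(\Lip f)^p\,d\mu\le\eps\mu(A)$.
\end{description}
Let $E_\alpha$ be the set of points $x$ such that for each $\eps>0$ there are
a $\rho>0$ and $[\alpha,\eps,\rho,r]$-tiles at $x$ with arbitrarily small $r$.
\end{defn}

\begin{thm}\label{thm:glue}
For each $\alpha>0$ the set $E_\alpha$ is null.
\end{thm}
\begin{proof}
Suppose that $E_\alpha$ has outer measure $m>0$.
\Step{Step 1: Construction of the layers.}
Put $s_0=1$. We construct maps $f_k$, compact sets $A_k$, Borel sets $U_k$ and
scales $0<s_k\le s_{k-1}/2$ such that:
\begin{description}
\item[(L1)] $\Lc(f_k)\le2$ and $\|f_k\|_\infty\le2^{-k}s_{k-1}$;
\item[(L2)] each $z\in A_k$ has a $z'$ with $s_k\le d(z,z')<s_{k-1}$ and
$\|f_k(z)-f_k(z')\|>\alpha d(z,z')$;
\item[(L3)] $\mu(X\setminus U_k)\le2^{-k}$, and
$\Var g(x,r)\le\Lip g(x)+2^{-k}$ whenever $x\in U_k$, $r\le s_k$, and
$g=\sum_{l<i\le k}\pm f_i$ for some $l$ and some signs;
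\item[(L4)] $\sum_k\int(\Lip f_k)^p\,d\mu<\infty$ and
$\mu(\limsup_kA_k)\ge m/2$.
\end{description}
We proceed in rounds $j=1,2,\ldots$ At the start of round $j$ choose $\rho>0$
and $E\subset E_\alpha$, of outer measure at least $3m/4$, such that each
point of $E$ has $[\alpha,2^{-j},\rho,r]$-tiles with arbitrarily small $r$.
Let $A$ be the union of the sets $A_i$ built so far in this round. If
$\mu(A)\ge m/2$, the round ends.

Otherwise let $k$ be the next index. Vitali's Theorem, applied to
$E\setminus A$, gives finitely many such tiles whose balls are disjoint, miss
$A$, have radii at most $2^{-k-1}s_{k-1}$, and have total measure at least
$m/8$. Let $f_k$ be the sum of their maps and $A_k$ the union of their sets.
Then \textbf{(L1)} holds, and
\[
\mu(A_k)\ge\rho m/8,\qquad\int(\Lip f_k)^p\,d\mu\le2^{-j}\mu(A_k).
\]
For small $s_k$, compactness of $A_k$ gives \textbf{(L2)} and Egorov's Theorem
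gives \textbf{(L3)}. The sets $A_k$ of one round are disjoint. So each round
ends after finitely many steps and contributes at most $2^{-j}\mu(X)$ to the
sum in \textbf{(L4)}. This proves \textbf{(L4)}.

\Step{Step 2: Choice of the signs.}
For a.e.~$x$, the norm $T\mapsto\Lip(T\varphi)(x)$ on linear maps $\R^N\to V$
is equivalent to the norm of $V^N$, so it has type $p$. Moreover
$\sum_k\Lip f_k(x)^p<\infty$. By Fubini's Theorem there is one choice of signs
for which $\sum_k\pm df_k(x)$ converges at a.e.~$x$. Absorbing the signs into
the $f_k$, we get
\[
\eta_l(x):=\sup_{k>l}\Lip(f_{l+1}+\dots+f_k)(x)\to0
\quad\text{as $l\to\infty$, for a.e.~$x$.}
\]

\Step{Step 3: The tails violate Lemma~\ref{lem:step}.}
Let $F_l=\sum_{i>l}f_i$. By \textbf{(L1)}, $\|F_k\|_\infty\le2^{-k}s_k$.
Almost every $x$ lies in $U_k$ for all large $k$. For such $x$ and $k$,
\textbf{(L3)} gives $\Var F_l(x,s_k)\le\eta_l(x)+2^{2-k}$. It also gives, for
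$s_k\le d(x,y)<s_{k-1}$,
\[
\|(F_l-f_k)(y)-(F_l-f_k)(x)\|\le(\eta_l(x)+2^{2-k})\,d(x,y).
\]
Hence $\lip F_l\le\eta_l$ and $\Lip F_l\le2+\eta_l$ a.e. By \textbf{(L2)},
$\Lip F_l\ge\alpha-\eta_l$ a.e.~on $\limsup_kA_k$. For large $l$ we obtain
$\lip F_l<\Lip F_l<\infty$ on a set of positive measure, a contradiction.
\end{proof}

\subsection{Lifting}
Recall that $W$ is \textbf{finitely representable} in $V$ if its
finite-dimensional subspaces embed linearly in $V$ with distortion arbitrarily
close to $1$.

\begin{thm}\label{thm:max}
For a.e.~$x\in X$, every blow-up at $x$ satisfies \Mx{p}{W} for every $W$ that
is finitely representable in $V$. The constants $C(\alpha)$ depend only on $x$
and $\alpha$.
\end{thm}
\begin{proof}
Let $x$ be as in Theorem~\ref{thm:cks} and outside every $E_\alpha$; these
sets increase as $\alpha$ decreases, so their union is null. Constants in this
proof depend only on $D_x$. Let $(Y,\nu,o)$ be a blow-up at $x$, and let
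$F:Y\to W$ be compactly supported and $1$-Lipschitz, with
\begin{equation}\label{eq:viol}
\int(\Lip F)^p\,d\nu<\eps\,\nu(\{MF>\alpha\}).
\end{equation}
We will produce, for a constant $L$ and some $\rho>0$, arbitrarily small
$[\alpha/L,L\eps,\rho,r]$-tiles at $x$. As $x\notin E_{\alpha/L}$, this
excludes \eqref{eq:viol} for some $\eps=\eps(x,\alpha)>0$ and proves the
theorem.

Choose a compact $K\subset\{MF>\alpha\}$ with
$\int(\Lip F)^p\,d\nu<\eps\nu(K)$. By compactness there is a $\sigma>0$ such
that each $y\in K$ has a $y'\in Y$ with $\sigma\le d(y,y')\le1/\sigma$ and
$\|F(y)-F(y')\|>\alpha d(y,y')$.

For $s\in(0,1)$ let $\{y_i\}$ be a maximal $s$-separated subset of $Y$. The
balls $B(y_i,2s)$ of the container cover
$Z_s=\{z\in Z:\dist(z,Y)<s\}$. On $Z_s$ define
\[
F_s=\frac{\sum_i\theta_iF(y_i)}{\sum_i\theta_i},\qquad
\theta_i=(3s-d(\cdot,y_i))_+.
\]
The denominator is at least $s$, and the supports of the $\theta_i$ have
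bounded overlap. Therefore:
\begin{enumerate}
\item $\|F_s(z)-F(y)\|\le3s+d(z,y)$ for $z\in Z_s$ and $y\in Y$;
\item on $Z_s\cap B(y_i,3s)$ the map $F_s$ is $C\Var F(y,7s)$-Lipschitz, for
each $y\in Y\cap B(y_i,s/2)$.
\end{enumerate}
Using (2) at distances below $s$ and (1) at larger distances, we see that
$\Lc(F_s)\lesssim1$.

Fix $R\ge\|F\|_\infty$, independent of $s$, so large that $B(o,R/2)$ contains
the support of $F_s$ and the $(1+1/\sigma)$-neighbourhood of $K$. For large
$n$ the ball $\bar B_{X_n}(x,R)$ lies in $Z_s$. Let $f_n$ equal $F_s$ on this
ball and $0$ on the rest of $X_n$; then $\Lc(f_n)\lesssim1$. By (2), doubling,
and the disjointness of the balls $B(y_i,s/2)$,
\[
\limsup_{n\to\infty}\int(\Lip f_n)^p\,d\mu_n
\lesssim\int_Y\Var F(y,7s)^p\,d\nu(y).
\]
By the reverse Fatou Lemma, the last integral is less than $\eps\nu(K)$ for
small $s$.

Let $A_n=\{z\in X_n:\dist(z,K)\le s\}$, so that
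$\liminf_n\mu_n(A_n)\ge\nu(K)$. Given $z\in A_n$, choose $y\in K$ within $s$
of $z$. For large $n$ there is a $z'\in X_n$ within $s$ of $y'$. If $s$ is
small compared with $\alpha\sigma$, then (1) gives
\[
\|f_n(z)-f_n(z')\|>\alpha d(y,y')-8s>\tfrac\alpha2d(z,z').
\]
The map $f_n$ takes values in a finite-dimensional subspace of $W$, which we
embed in $V$ with distortion at most $2$. After dividing by a constant and
scaling back to $X$, we obtain the required tiles, with $r=Rr_n$ and
$\rho=\nu(K)/(2\nu(\bar B(o,2R)))$.
\end{proof}

\section{From the maximal inequality to differentiability}\label{sec:diff}
In this section $\nu$ is a doubling measure on $Y$, and $(Y,\nu)$ satisfies
\Mx{1}{V}. Implicit constants depend only on the doubling constant.

\subsection{The Lip-lip inequality}
\begin{lem}\label{lem:liplip}
For each $\alpha>0$ there is an $\eps>0$ such that every $1$-Lipschitz
$F:Y\to V$ satisfies $\Lip F\le\alpha$ a.e.~on $\{\lip F<\eps\}$.
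\end{lem}
\begin{proof}
Let $1/\eps$ be an integer, and suppose that
$K=\{\lip F<\eps,\ \Lip F>\alpha\}$ has positive measure. Each $x\in K$ has
arbitrarily small $r$ such that $\|F-F(x)\|\le3\eps r$ on $B(x,3r)$. Cut
$\bar B(x,2r)\setminus\bar B(x,r)$ into $1/\eps$ shells of width $\eps r$, and
choose one of least measure. It has the form $B\setminus B'$ for concentric
closed balls, and $\nu(B\setminus B')\lesssim\eps\nu(B)$. Call such a ball $B$
good. Let $\chi_B$ be a $2/(\eps r)$-Lipschitz cutoff that equals $1$ near
$B'$ and vanishes outside $B$. Then $H_B=\chi_B\cdot(F-F(x))$ is
$7$-Lipschitz, and $\|H_B\|_\infty\le3\eps r$.

Take a good ball $B_0$ with $\nu(B_0\setminus K)\le\eps\nu(B_0)$. For
$\delta>0$, Vitali's Theorem gives finitely many disjoint good balls $B_i$, of
radii less than $\delta$ and inside the interior of $\{\chi_{B_0}=1\}$, that
cover $K\cap B_0'$ up to measure $\eps\nu(B_0)$. The map
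$G_\delta=H_{B_0}-\sum_iH_{B_i}$ is $21$-Lipschitz. It is locally constant
outside $B_0\setminus\bigcup_iB_i'$, a set of measure
$\lesssim\eps\nu(B_0)$. Thus
\[
\nu(\{MG_\delta>\alpha\})\lesssim C(\alpha/21)\,\eps\,\nu(B_0).
\]
As $\delta\to0$ we have $G_\delta\to H_{B_0}$ uniformly, so by Fatou's Lemma
the same bound holds for $H_{B_0}$. But $MH_{B_0}\ge\Lip F>\alpha$ on
$K\cap B_0'$, which has measure at least $(1-C\eps)\nu(B_0)$. This is
impossible for small $\eps$.
\end{proof}

\begin{cor}\label{cor:lds}
$(Y,\nu)$ is a differentiability space.
\end{cor}
\begin{proof}
Let $\eps$ correspond to $\alpha=1/2$. By Keith's theorem it suffices to show
that $\lip f\ge\eps\Lip f$ a.e.~for real Lipschitz $f$. Suppose that this
fails on a set of positive measure. Then it fails on a set $K$ of positive
measure such that, for some $L,r_0>0$, the diameter of $K$ is less than $r_0$,
and on $K$ one has $\Lip f>L/2$ and $\Var f(\cdot,r)\le L$ for $r\le r_0$. The
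restriction $f|_K$ has an $L$-Lipschitz extension $\tilde f$, and
$\Lip(f-\tilde f)=0$ at density points of $K$. So $\tilde f/L$ contradicts
Lemma~\ref{lem:liplip}.
\end{proof}

\subsection{Banach-valued maps}
The next proof is a ball-growing argument of the kind used for Ramsey
partitions \cite{MN}. It needs only the scalar inequality \Mx{1}{\R}.

\begin{lem}\label{lem:grow}
Let $\{\ell_i\}$ be unit functionals on $V$ with $\|v\|=\sup_i|\ell_i(v)|$ for
all $v$. For each $\alpha>0$ there is an $\eps>0$ such that every
$1$-Lipschitz $F:Y\to V$ satisfies $\lip F\le\alpha$ a.e.~on
$\{\sup_i\Lip(\ell_iF)<\eps\}$.
\end{lem}
\begin{proof}
Choose an integer $n\ge2$ such that
$\nu(B(y,tr))\lesssim t^{n-1}\nu(B(y,r))$ for $t\ge1$. Let $\eps\le1/2$, and
suppose that the conclusion fails. Then there are $r_0>0$ and a set $K$ of
positive measure on which $\sup_i\Lip(\ell_iF)<\eps$ and
$\Var F(\cdot,r)>\alpha$ for all $r<r_0$. Let $x_0$ be a density point of $K$,
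and put
\[
\varrho(y)=\max\{\|F(y)-F(x_0)\|,\ \eps d(y,x_0)\}.
\]
This is a pointwise limit of finite maxima of the functions
$|\ell_i(F-F(x_0))|$ and $\eps d(\cdot,x_0)$. By Corollary~\ref{cor:lds} and
\textbf{(Weak)}, $\Lip\varrho\le\eps$ a.e.~on $K$.

For $\tau>0$ and $1\le j\le n+1$ let $S_j=\{\varrho\le j\tau\}$, so that
\begin{equation}\label{eq:Sj}
B(x_0,\tau)\subset S_j\subset\bar B(x_0,(n+1)\tau/\eps).
\end{equation}
Take $\tau$ so small that $\nu(S_{n+1}\setminus K)\le\eps\nu(S_1)$ and
$r:=(2n+1)\tau/\alpha<r_0$. For $j\le n$, the function
$u_j=((j+1)\tau-\varrho)_+$ is $1$-Lipschitz and supported in $S_{j+1}$, and
$\int\Lip u_j\,d\nu\le2\eps\nu(S_{j+1})$.

If $x\in S_j\cap K$, some $y\in B(x,r)$ has $\|F(y)-F(x)\|>(2n+1)\tau$. Then
$u_j(y)=0$ and $u_j(x)\ge\tau$, so $Mu_j(x)>\beta:=\alpha/(2n+1)$. Therefore
\[
\nu(S_j)\le2\nu(S_j\cap K)\le4C(\beta)\,\eps\,\nu(S_{j+1}).
\]
Iterating and using \eqref{eq:Sj} gives
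$1\lesssim(4C(\beta)\eps)^n\eps^{1-n}$, which is false for small $\eps$.
\end{proof}

\begin{thm}\label{thm:rnp}
If $V$ has the RNP, then $(Y,\nu)$ is a $V$-differentiability space.
\end{thm}
\begin{proof}
Let $F:Y\to V$ be Lipschitz and nonconstant. Passing to a subspace, we may
assume that $V$ is separable. Fix a chart $(U,\varphi)$ given by
Corollary~\ref{cor:lds}. We first find a weak derivative of $F$; compare
\cite{CK09,CES}. For Borel $E\subset U$ and $1\le i\le N$, the functional
\[
V^*\ni\ell\mapsto\int_E\frac{\partial(\ell F)}{\partial\varphi_i}\,d\nu
\]
is weak* sequentially continuous by \textbf{(Weak)}. As $V$ is separable, it
is an element of $V$. It is additive in $E$, and its norm is at most a fixed
multiple of $\nu(E)$. By the RNP there is a measurable field of linear maps
$T_y:\R^N\to V$ such that, for each $\ell$, one has
$d(\ell F)(y)=\ell\circ T_y$ a.e.~on $U$.

Let $T$ range over a countable dense set of linear maps, and put
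$L_T=\Lc(F)+\|T\|\Lc(\varphi)$. With $\ell_i$ as in Lemma~\ref{lem:grow},
\[
\sup_i\Lip(\ell_i(F-T\varphi))(y)\le\|T_y-T\|\,\Lc(\varphi)
\quad\text{for a.e.~$y\in U$.}
\]
Apply Lemmas~\ref{lem:grow} and \ref{lem:liplip} to $(F-T\varphi)/L_T$. For
each $\alpha>0$ they give an $\eps>0$ such that
$\Lip(F-T\varphi)(y)\le\alpha L_T$ for a.e.~$y$ with
$\|T_y-T\|\Lc(\varphi)<\eps L_T$. Letting $T\to T_y$, and then $\alpha\to0$
along a sequence, we get $\Lip(F-T_y\varphi)(y)=0$ a.e.
\end{proof}

\section{Spaces with a prescribed blow-up}\label{sec:real}
Let $(Y,d,\nu)$ be admissible and ruled by $\psi$, with measure $Q$ on
$\Gamma$. Fix $o\in Y$ and $\lambda\in(0,1)$; we may assume that $\psi(o)=0$.
Define
\begin{equation}\label{eq:dl}
d_\lambda(y,z)=\max\{|\psi(y)-\psi(z)|,\ \lambda d(y,z)\},
\end{equation}
so that $\lambda d\le d_\lambda\le d$. We refer to $\psi$ as the
\textbf{height}.

Embed $Y$ in its Lipschitz-free space $\mathcal F(Y)$, with $o$ as the origin.
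The points of $Y$ are then affinely independent. Each Lipschitz function on
$Y$ has an affine extension with the same Lipschitz constant, and the
extension of $\psi$ is linear. Let $\E$ be $\mathcal F(Y)$ with the equivalent
norm $\|\xi\|=\max\{|\psi(\xi)|,\lambda\|\xi\|_{\mathcal F(Y)}\}$, which
induces $d_\lambda$ on $Y$. Fix an integer $K\ge10$ with
$(K-3)/(K+3)\ge\lambda$.

\subsection{Discretization by a flow}
\begin{thm}\label{thm:block}
For each $R\in\N$ there are a finite graph $G_R\subset\E$, with straight edges
and with vertices in $Y$ including $o$, and a measure $\mm_R$ on it, such
that:
\begin{description}
\item[(B1)] $G_R$ is the union of finitely many edge paths
$\omega:[-KR,KR]\to G_R$ with common endpoints $a$ and $b$. They are
$1$-Lipschitz and satisfy $\psi(\omega(t))=t$, and $\mm_R$ is a combination of
the measures $\omega_\#\Leb$ with positive coefficients.
\item[(B2)] $(G_R,\mm_R,o)\to(Y,\nu,o)$ in the container $\E$ as $R\to\infty$.
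\item[(B3)] For each $\alpha>0$ there is a $C'(\alpha)$, independent of $R$,
with the following property. Let $g:G_R\to\R$ be $2$-Lipschitz with
$g(a)=g(b)=0$. Then the set of $x$ such that $|g(x)-g(x')|>\alpha\|x-x'\|$ for
some $x'$ of the same height has measure at most
$C'(\alpha)\int|g'|^2\,d\mm_R$, where $g'$ is the derivative along edges.
\end{description}
\end{thm}
\begin{proof}
Implicit constants depend only on $\lambda$, $K$ and the doubling constant.
Balls are taken with respect to $d$.

\Step{Step 1: A net with variable mesh.}
Let $\theta=10^{-3}K^{-2}$ and $h(y)=\theta\max\{1/R,\ d(o,y)-R\}$. Since $h$
is $\theta$-Lipschitz,
\begin{equation}\label{eq:slow}
|h(z)-h(y)|\le h(y)/10\qquad\text{if }d(y,z)\le100K^2h(y).
\end{equation}
Let $\Net\ni o$ be a maximal set whose distinct points satisfy
$d(v,w)\ge\min\{h(v),h(w)\}$. They then satisfy
\begin{equation}\label{eq:sep}
d(v,w)\ge\tfrac12\max\{h(v),h(w)\},
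\end{equation}
so the balls $B(v,h(v)/4)$ are disjoint. There is a Borel map $\pi:Y\to\Net$
with $d(y,\pi y)<\min\{h(y),h(\pi y)\}$. Put
\[
m(v)=\nu(B(v,h(v))),\qquad q(v)=\frac{m(v)}{h(v)},\qquad
\Net(v)=\Net\cap\bar B(v,2Kh(v)).
\]
The ball $B(v,100K^2h(v))$ contains boundedly many points of $\Net$, and the
values of $h$, $m$ and $q$ at these points are comparable.

Let $\Gamma_v$ be the set of lines that meet $B(v,h(v))$. Such a line spends
time at most $2h(v)$ in this ball, and at least $2h(v)$ in $B(v,2h(v))$. Hence
$Q(\Gamma_v)\approx q(v)$.

Call an ordered pair $(v,w)$ \textbf{steep} if
$\psi(w)-\psi(v)\ge\lambda d(v,w)>0$. In that case $\psi$ is an isometry on
the segment $[v,w]\subset\E$. By the choice of $K$, the pair is steep if, for
some line $\gamma$ and some $s<t$,
\begin{equation}\label{eq:steep}
d(v,\gamma(s))+d(w,\gamma(t))\le3(t-s)/K.
\end{equation}

\Step{Step 2: A first flow.}
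A \textbf{flow} is a nonnegative function on ordered pairs of points of $\Net$
whose inflow and outflow agree at each point. Its \textbf{edges} are the pairs
on which it is positive.

For a line $\gamma$, the map $t\mapsto t+Kh(\gamma(t))$ is an increasing
homeomorphism of $\R$ without fixed points. Let $(t_i)_{i\in\mathbb Z}$ be the
orbit of $0$, and call $v_i=\pi(\gamma(t_i))$ the \textbf{chain} of $\gamma$.
By \eqref{eq:slow} and \eqref{eq:steep}, each pair $(v_i,v_{i+1})$ is steep
and $v_{i+1}\in\Net(v_i)$. In particular a chain visits no point twice. Let
$J_0(v,w)$ be the $Q$-measure of the set of lines whose chain contains the
step $(v,w)$. Then $J_0$ is a flow, and $J_0(v,w)\le Q(\Gamma_v)\lesssim q(v)$.

\Step{Step 3: Making all edges heavy.}
Some edges of $J_0$ may carry very little flow, and nearby points of $\Net$
may not be connected. We correct both defects by detours.

Fix $v\in\Net$ and put $t=\psi(v)$. If $\gamma\in\Gamma_v$, then
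$d(v,\gamma(t))<2h(v)$. Consider the part of the chain of $\gamma$ from the
last $t_i\le t-K^2h(v)$ to the first $t_j\ge t+K^2h(v)$. By \eqref{eq:slow}
and the monotonicity in Step~2, $t_i$ and $t_j$ lie within $2K^2h(v)$ of $t$.
So this part is a path in $\Net\cap B(v,3K^2h(v))$, and there are boundedly
many possibilities for it. One of them, $P_v$, is shared by a set of lines of
measure $\gtrsim q(v)$. Thus $J_0\gtrsim q(v)$ on each step of $P_v$.

Let $a_v$ and $b_v$ be the first and last points of $P_v$. For
$w\in\Net(v)$ we have $d(w,\gamma(t))\le(2K+2)h(v)$. Hence \eqref{eq:steep}
shows that $(a_v,w)$ and $(w,b_v)$ are steep. Let $\mathcal D_v$ consist of the
paths
\[
(a_v,w,b_v)\ \text{ for }w\in\Net(v),\qquad
(a_v,v,w,b_v)\ \text{ for }J_0(v,w)>0.
\]
Write $1_P$ for the indicator of the set of steps of a path $P$, and define
\[
J=J_0+c\sum_{v\in\Net}q(v)\sum_{D\in\mathcal D_v}(1_D-1_{P_v}).
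\]
A given pair occurs in boundedly many terms, with comparable weights $q(v)$.
So, for a small constant $c>0$, the subtracted terms add up to at most
$J_0/2$. As $D$ and $P_v$ have the same endpoints, $J$ is a flow. Its edges
are exactly the steps of the detours $D$. Therefore each edge $(v,w)$ is steep
and
\begin{equation}\label{eq:edge}
d(v,w)\approx h(v)\approx h(w),\qquad J(v,w)\approx q(v)\approx q(w).
\end{equation}
Moreover, all points of $\Net(v)$, including $v$, are joined by an edge to
$b_v$.

\Step{Step 4: Closing up the graph.}
Let $\Net_0=\Net\cap B(o,2R)$. Choose $\gamma_0\in\Gamma_o$ and put
$a=\gamma_0(-KR)$, $b=\gamma_0(KR)$. For $v\in\Net_0$ we have
$d(v,\gamma_0(0))\le3R$, so $(a,v)$ and $(v,b)$ are steep. Keep the edges
inside $\Net_0$ and discard those with both ends outside it. Redirect each
edge that leaves $\Net_0$ so that it ends at $b$, and each edge that enters
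$\Net_0$ so that it starts at $a$. Add the flows of edges that now coincide,
and still write $J$ for the result.

A redirected edge had $h\approx R$ at both ends, so there are boundedly many
of them; also $h(a)\approx h(b)\approx R$. Thus \eqref{eq:sep} and
\eqref{eq:edge} hold for the new graph, with vertex set $\Net_0\cup\{a,b\}$,
and its degrees are bounded.

Let $G_R\subset\E$ be the union of its edges, and let
$\mm_R=\sum_eJ(e)\Hau|_e$. An edge $e$ at $v$ has length $|e|\approx h(v)$ and
measure $\mm_R(e)\approx m(v)$. The graph has no directed cycles, and $J$ is
conserved except at the source $a$ and the sink $b$. So $J$ is a positive
combination of directed paths from $a$ to $b$, which gives \textbf{(B1)}.

\Step{Step 5: Proof of (B2).}
The affine extension of $d(o,\cdot)$ shows that an edge meeting a fixed
bounded subset of $\E$ has an endpoint in a fixed bounded subset of $Y$. For
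large $R$ such an edge lies where $h=\theta/R$, has length $O(1/R)$, and is
not affected by Step~4. This gives Hausdorff convergence on bounded sets.

The measure defined by $J_0$ is $\int\tilde\gamma_\#\Leb\,dQ$, where
$\tilde\gamma$ is the chain of $\gamma$, viewed as a polygonal path
parametrized by height. We have
$\|\tilde\gamma(t)-\gamma(t)\|\lesssim h(\gamma(t))$. Next, each detour at $v$
moves a mass $\lesssim m(v)$ by a distance $\lesssim h(v)$. On a fixed bounded
set, $\mm_R$ is thus obtained from $\nu$ by moving a bounded amount of mass by
$O(1/R)$. So $\int\zeta\,d\mm_R\to\int\zeta\,d\nu$ for Lipschitz $\zeta$ with
bounded support, which proves \textbf{(B2)}.

\Step{Step 6: The inequality on vertices.}
Let $g$ be as in \textbf{(B3)} and put $\En=\int|g'|^2\,d\mm_R$. Let
$\bar g=g$ on $\Net_0$ and $\bar g=0$ on $\Net\setminus\Net_0$. Then
$\Lc(\bar g)\lesssim1$, because $|g|\lesssim R$ and
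$\dist(\Net_0,\Net\setminus\Net_0)\gtrsim R$ by \eqref{eq:sep}.

Take a partition of unity $\{\chi_v\}_{v\in\Net}$ on $Y$ such that $\chi_v$
vanishes outside $B(v,2h(v))$, equals $1$ on $B(v,h(v)/8)$, and has
$\Lc(\chi_v)\lesssim1/h(v)$. For instance, one can normalize the functions
\[
\min\Bigl\{(2h(v)-d(\cdot,v))_+,\
\dist\Bigl(\cdot,\bigcup_{w\ne v}B(w,h(w)/8)\Bigr)\Bigr\},
\]
whose sum is comparable to $h$. Let $u=\sum_v\bar g(v)\chi_v$. It vanishes
outside $B(o,3R)$, so it equals $g(v)$ on $B(v,h(v)/8)$ for every vertex $v$
of $G_R$, including $a$ and $b$. On $B(v,2h(v))$ we have
$|u-\bar g(v)|\lesssim h(v)$, and the Lipschitz constant of $u$ there is
\[
\lesssim\max_{w\in\Net(v)}|\bar g(w)-\bar g(v)|/h(v).
\]
It follows that $\Lc(u)\lesssim1$. Joining $v$ to $w\in\Net(v)$ through $b_v$,
and summing over the edges of Step~3, we get
\[
\int(\Lip u)^2\,d\nu\lesssim
\sum_{(v,w)}m(v)\frac{|\bar g(w)-\bar g(v)|^2}{h(v)^2}\lesssim\En.
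\]
For the last inequality, note that each nonzero term comes from an edge of
$G_R$ on which $g$ has the same increment, and apply Cauchy-Schwarz and
\eqref{eq:edge}.

Fix $\beta\in(0,1)$. Call a vertex $v$ bad if $|g(v)-g(w)|>\beta d(v,w)$ for
some vertex $w$. Then $Mu>\beta/2$ on $B(v,h(v)/8)$. By \textbf{(Max)}, the sum
of $m(v)$ over the bad vertices is at most $C_\beta\En$, where $C_\beta$ is
independent of $R$.

Call an edge $e$ bad if $\int_e|g'|\,d\Hau>\beta|e|$. The bad edges have total
measure at most $\beta^{-2}\En$. Let $\mathcal B$ consist of the bad vertices,
and of the vertices within distance $|e|/\beta$ of an endpoint of some bad
edge $e$. By \eqref{eq:sep} and doubling, the vertices coming from one bad
edge $e$ have $\sum m(v)\le C_\beta\mm_R(e)$. After enlarging $C_\beta$,
\begin{equation}\label{eq:bad}
\sum_{v\in\mathcal B}m(v)\le C_\beta\En.
\end{equation}

\Step{Step 7: Proof of (B3).}
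Let $x\in e$ and $x'\in e'$ have the same height and satisfy
$|g(x)-g(x')|>\alpha\|x-x'\|$. Then $e\ne e'$.

Suppose first that $e$ and $e'$ have no common vertex. Let $v\in e$ and
$v'\in e'$ be their closest endpoints, and put $D=d(v,v')$. The affine
extension of the distance to the endpoints of $e$ gives
$\|x-x'\|\ge\lambda D$. By \eqref{eq:sep}, $|e|,|e'|\lesssim D$. If
$v\notin\mathcal B$, then neither $v$ nor $e$ is bad, and either $e'$ is not
bad or $|e'|<\beta D$. In both cases
\[
|g(x)-g(x')|\le|g(v)-g(v')|+\int_{e\cup e'}|g'|\,d\Hau\lesssim\beta D.
\]
This is impossible if $\beta$ is a small multiple of $\alpha$. So $e$ has an
endpoint in $\mathcal B$, and \eqref{eq:bad} bounds the measure of the set of
such $x$.

Suppose next that $e$ and $e'$ share a vertex $v$. Both $x$ and $x'$ are at
distance $\tau=|\psi(x)-\psi(v)|>0$ from $v$. The affine extension of the
distance to the endpoints of $e'$ gives $\|x-x'\|\gtrsim\tau$. By
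Cauchy-Schwarz on $[v,x]\cup[v,x']$,
\[
\tau\lesssim\alpha^{-2}\int_{e\cup e'}|g'|^2\,d\Hau.
\]
Since $J(e)\approx J(e')$, the set of such $x\in e$ has measure
$\lesssim\alpha^{-2}\int_{e\cup e'}|g'|^2\,d\mm_R$. As degrees are bounded,
summing over adjacent pairs of edges gives a total $\lesssim\alpha^{-2}\En$.
\end{proof}

\subsection{The fibre product}
\begin{thm}\label{thm:real}
There is a compact differentiability space $(X,\mu)$, without isolated points
and with a single one-dimensional chart, such that $(Y,d_\lambda,\nu,o)$ is a
blow-up of $X$ at almost every point.
\end{thm}
\begin{proof}
\Step{Step 1: Construction.}
Let $(R_k)$ be a sequence in which every positive integer occurs infinitely
often. We will choose periods $\ell_k$ with $1/\ell_k\in\N$, and put
$r_k=\ell_k/(2KR_k)$. Let $H_k\subset\E$ be the union of $1/\ell_k$ translates
of $r_kG_{R_k}$, placed end to end and starting at the origin. We call these
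translates \textbf{beads}; each spans a height interval of length $\ell_k$.

Repeating a path from \textbf{(B1)} in every bead gives a $1$-Lipschitz path
$[0,1]\to H_k$ parametrized by height. Let $\Omega_k$ be the finite set of
these paths. Let $P_k$ be the probability on $\Omega_k$ proportional to the
coefficients in \textbf{(B1)}. All paths of $\Omega_k$ agree at the multiples
of $\ell_k$, so they stay within $\ell_k$ of each other.

Call $t\in(0,1)$ \textbf{$(k,\sigma)$-regular} if
$[t-\sigma,t+\sigma]\subset[0,1]$, and any two paths of $\Omega_k$ either agree
on this interval or are more than $2\sigma$ apart at time $t$. Distinct edges
meet only at vertices, so all but finitely many $t$ are $(k,\sigma)$-regular
for all small $\sigma$. Start with $\ell_1=1$. Given $\ell_k$, choose
$\sigma_k\le r_k$ such that the times that are not $(k,\sigma_k)$-regular have
measure at most $2^{-k}$. Then choose $\ell_{k+1}\le2^{-k}\sigma_k$. By
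Borel-Cantelli, for a.e.~$t$:
\begin{equation}\label{eq:reg}
\text{if $k$ is large, then $t$ is $(j,\sigma_k)$-regular for all $j\le k$.}
\end{equation}

Let $\Omega=\prod_k\Omega_k$, and let $\PP=\Leb\times\bigotimes_kP_k$ on
$[0,1]\times\Omega$. Define
\[
\Pi:[0,1]\times\Omega\to\ell^\infty(\E),\qquad\Pi(t,\omega)=(\omega_k(t))_k .
\]
This map is continuous, and $1$-Lipschitz in $t$. Let $X$ be its image, with
the supremum metric, and let $\mu=\Pi_\#\PP$. The function
$\varphi(\Pi(t,\omega))=t$ is well defined, and $\Lip\varphi\equiv1$.

\Step{Step 2: The blow-up.}
Let $I_k$ be the event that $\omega_k(t)$ lies within $r_k/R_k$ of the copy of
$o$ in its bead. It depends only on $\omega_k$ and on $t$ modulo $\ell_k$. Its
probability is a positive number $\rho(R_k)$. Along the indices with $R_k=R$
we have $\PP(S\cap I_k)\to\rho(R)\PP(S)$ for every Borel set $S$: this is clear
for products of intervals and cylinders, and follows in general by
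approximation. Apply it to the set of points that lie in no $I_k$ with
$R_k=R$ and $k\ge k_0$; this set must be null. Hence a.e.~$(t,\omega)$
satisfies \eqref{eq:reg} and lies in $I_k$ along a sequence with
$R_k\to\infty$.

Fix such a point, let $x=\Pi(t,\omega)$, and take a large $k$ in this
sequence. Put $\sigma=\sigma_{k-1}$. Let $W$ be the set of $(t',\omega')$ such
that $|t'-t|\le\sigma$ and $\omega_j'=\omega_j$ on $[t-\sigma,t+\sigma]$ for
all $j<k$. By regularity, $W=\Pi^{-1}(\Pi(W))$ and
$\bar B(x,\sigma)\subset\Pi(W)$.

The projection to the $k$-th coordinate maps $\Pi(W)$ onto
$H_k\cap\{|\psi-t|\le\sigma\}$. It changes distances by at most $\ell_{k+1}$.
Indeed, a coordinate $j<k$ contributes at most the difference of the heights,
and a coordinate $j>k$ at most that difference plus $\ell_j$. Since $\PP$ is a
product, the projection sends $\mu|_{\Pi(W)}$ to a multiple of the measure
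given on the beads by $\mm_{R_k}$. Finally, $\sigma/r_k\to\infty$ and
$\ell_{k+1}/r_k\to0$, and the other beads are at distance at least $KR_kr_k$
from the copy of $o$. By \textbf{(B2)}, the rescalings of $X$ by $1/r_k$ at
$x$ converge to $(Y,d_\lambda,\nu,o)$.

\Step{Step 3: Lipschitz functions are flat on the fibres of $\varphi$.}
Let $f:X\to\R$ be $1$-Lipschitz and put $\tilde f=f\circ\Pi$. Let $f_k$ be the
average of $\tilde f$ over the variables $\omega_j$ with $j>k$. Then
$|\tilde f-f_k|\le\ell_{k+1}$. The derivatives $\partial_tf_k$ form a
martingale bounded by $1$, so
\begin{equation}\label{eq:orth}
\sum_k\int|\partial_t(f_k-f_{k-1})|^2\,d\PP\le1.
\end{equation}
Fix $\omega_1,\dots,\omega_{k-1}$. Then $f_k$ and $f_{k-1}$ depend only on the
point $\omega_k(t)\in H_k$, and they are $1$-Lipschitz functions of it. They
agree at the ends of each bead, where all paths of $\Omega_k$ meet. So the
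scale-invariant inequality \textbf{(B3)} applies to $f_k-f_{k-1}$ on each
bead.

Let $N_k(\alpha)$ be the set of $(t,\omega)$ such that, for some
$\omega_k'\in\Omega_k$,
\[
|f_k(t,\omega_1,\dots,\omega_k)-f_k(t,\omega_1,\dots,\omega_{k-1},\omega_k')|
>\alpha\|\omega_k(t)-\omega_k'(t)\|.
\]
Summing \textbf{(B3)} over the beads, averaging over
$\omega_1,\dots,\omega_{k-1}$ and using \eqref{eq:orth}, we obtain
$\sum_k\PP(N_k(\alpha))\le C'(\alpha)$. Hence a.e.~$(t,\omega)$ satisfies
\eqref{eq:reg} and, for each rational $\alpha>0$, lies in only finitely many
$N_k(\alpha)$.

Let $x=\Pi(t,\omega)$ for such a point, and let $x'=\Pi(t,\omega')\ne x$. Let
$k$ be the first index with $\omega_k'(t)\ne\omega_k(t)$. We may take
$\omega_j'=\omega_j$ for $j<k$. Each $\Omega_j$ is finite, so $k\to\infty$ as
$x'\to x$. For large $k$ we have
$d(x,x')\ge\|\omega_k(t)-\omega_k'(t)\|>2\sigma_k$, and thus
\[
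|f(x)-f(x')|\le\alpha\|\omega_k(t)-\omega_k'(t)\|+2\ell_{k+1}
\le(\alpha+2^{-k})\,d(x,x').
\]
So $f(x')-f(x)=o(d(x,x'))$ as $x'\to x$ with $\varphi(x')=\varphi(x)$.

\Step{Step 4: Differentiability.}
For fixed $\omega$, let $T_{\alpha,n}$ be the closed set of times $t$ such
that, for every $\omega'$ with $d(\Pi(t,\omega),\Pi(t,\omega'))<1/n$,
\[
|\tilde f(t,\omega)-\tilde f(t,\omega')|
\le\alpha\,d(\Pi(t,\omega),\Pi(t,\omega')).
\]
By Step~3, for a.e.~$\omega$, almost every $t$ has two properties. The
function $\tilde f(\cdot,\omega)$ is differentiable at $t$, and for each
rational $\alpha>0$ the time $t$ is a density point of some $T_{\alpha,n}$.

Let $x=\Pi(t,\omega)$, $x'=\Pi(t',\omega')$ and $\delta=d(x,x')\to0$. Since
$|t'-t|\le\delta$, there is a $t''\in T_{\alpha,n}$ with $|t''-t'|=o(\delta)$.
The points $\Pi(t'',\omega)$ and $\Pi(t'',\omega')$ are within $3\delta$ of
each other. Hence $|f(x')-\tilde f(t',\omega)|\le3\alpha\delta+o(\delta)$, and
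so
\[
|f(x')-f(x)-\partial_t\tilde f(t,\omega)(t'-t)|\le3\alpha\delta+o(\delta).
\]
As $\alpha$ is arbitrary, $f$ is differentiable at $x$ with respect to
$\varphi$. The set of points of differentiability is Borel, so by Fubini's
Theorem it has full measure.
\end{proof}

\section{The class of blow-ups}\label{sec:main}
\subsection{The main theorems}
\begin{thm}[Characterization of blow-ups]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $(X,\mu)$ be a differentiability space without isolated points. For
a.e.~$x$, every blow-up at $x$ is admissible, with constants that depend only
on $x$.
\item Every admissible space is a differentiability space.
\item Let $(Y,d,\nu)$ be admissible, $o\in Y$ and $\lambda\in(0,1)$. Then
there is a metric $d_\lambda$ with $\lambda d\le d_\lambda\le d$ such that
$(Y,d_\lambda,\nu,o)$ is a blow-up at almost every point of a compact
differentiability space of analytic dimension one.
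\end{enumerate}
\end{thm}
\begin{proof}
For (1) we may assume that $X$ is reduced, with $N\ge1$.
Theorem~\ref{thm:cks} gives doubling and \textbf{(Rule)}, and
Theorem~\ref{thm:max} with $V=\R$ and $p=2$ gives \textbf{(Max)}. Part (2) is
Corollary~\ref{cor:lds}, and part (3) is Theorem~\ref{thm:real}.
\end{proof}

\begin{thm}[Stability for a given target]\label{thm:banach}
Let $V$ be a Banach space and $(X,\mu)$ a $V$-differentiability space. For
a.e.~$x$, every blow-up at $x$ is a $W$-differentiability space for every RNP
space $W$ that is finitely representable in $V$. In particular, it is a
$V$-differentiability space.
\end{thm}
\begin{proof}
Pass to a reduced space, and apply Theorem~\ref{thm:cks},
Theorem~\ref{thm:max} with $p=1$, and Theorem~\ref{thm:rnp}. If $V$ has the
RNP, we can take $W=V$. If it does not, almost every point of $X$ is isolated
\cite[Sec.~2]{BW}, and the blow-ups there are single points.
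\end{proof}

Call $(Y,\nu)$ a \textbf{generic blow-up} if, in some differentiability space
without isolated points, the set of points at which it is a blow-up (with some
basepoint) is not null.

\begin{cor}\label{cor:prod}
Let $Z$ be a metric measure space, and give $\R\times Z$ the maximum metric
and the product measure. Then $\R\times Z$ is a generic blow-up if and only if
its measure is doubling and it satisfies \textbf{(Max)}.
\end{cor}
\begin{proof}
Necessity is Theorem~\ref{thm:main}(1). For sufficiency, multiply the metric
of $Z$ by $2$. The resulting product is admissible and is ruled by the first
coordinate. For $\lambda=1/2$, formula \eqref{eq:dl} returns the original
metric, so Theorem~\ref{thm:real} applies.
\end{proof}

\subsection{The distortion cannot be removed}
\begin{thm}\label{thm:strip}
The strip $S=\{(t,y)\in\R\times[0,1]\}$, with the $\ell^1$ metric and Lebesgue
measure, is admissible but is not a generic blow-up.
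\end{thm}
\begin{proof}
The strip is a PI-space ruled by $t$, so it is admissible by
Remark~\ref{rem:PI}. Let $X$ be reduced, with chart $\varphi$. We show that
the set of points at which $S$ is a blow-up is null.

\Step{Step 1: The chart is one-dimensional.}
Along a geodesic line $\gamma$ in $S$, the first coordinate of $\gamma(s)$ is
$\pm s+O(1)$, and every point of $S$ is within distance $1$ of $\gamma$. So a
function that rules $S$ equals $\pm t+O(1)$. Suppose that $S$ is a blow-up at
a point $x$ as in Theorem~\ref{thm:cks}. Then the norm
$\Lip(\xi\cdot\varphi)(x)$ is the absolute value of the linear function
$\xi\mapsto\lim_{t\to\infty}\xi\cdot\hat\varphi(t,0)/t$. This forces $N=1$. We
write $g'$ for the derivative of $g$ with respect to $\varphi$, so that
$\Lip g=|g'|\Lip\varphi$ a.e.

\Step{Step 2: The derivative is asymptotically divergence-free.}
We claim that at a.e.~$x$, as $r\to0$,
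\begin{equation}\label{eq:div}
\sup_g\Bigl|\int g'\,d\mu\Bigr|=o\bigl(\mu(\bar B(x,r))\bigr),
\end{equation}
where $g$ ranges over the real functions satisfying \textbf{(T1)}. Otherwise
there are a $\delta>0$ and a set of positive outer measure, each of whose
points has arbitrarily small balls $B$ carrying such a $g$ with
$\int g'\,d\mu>\delta\mu(B)$. Summing over finite Vitali families, we get
$2$-Lipschitz functions $g_j\to0$ with $\inf_j\int g_j'\,d\mu>0$. This
contradicts \textbf{(Weak)}.

\Step{Step 3: Construction of tiles.}
Let $x$ be as in Step~1, satisfy \eqref{eq:div}, and be a Lebesgue point of
the bounded function $1/\Lip\varphi$. Multiplying $\varphi$ by a constant, we
may assume that $\Lip\varphi(x)=1$ and $\hat\varphi=t+O(1)$. Extend $t\pm y$
to $1$-Lipschitz functions $f_\pm$ on the container. For large $T$ let
$\chi=\min\{1,(2-d(o,\cdot)/T)_+\}$. Implicit constants below do not depend on
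$T$, and $n$ is large depending on $T$. On $X_n$ we differentiate with respect
to $\varphi_n$.

On $X_n\cap B(o,3T)$ we have $|\varphi_n-f_\pm|\lesssim1$ and
$|f_+-f_-|\le3$. Also $\int|\chi'|\,d\mu_n\lesssim1$, since $S$ has linear
growth. Applying \eqref{eq:div} to a multiple of $\chi(\varphi_n-f_\pm)$ and
using the product rule, we get $\int\chi(1-f_\pm')\,d\mu_n\lesssim1$. Now
$f_\pm'\le1/\Lip\varphi$, and $x$ is a Lebesgue point of the right-hand side.
So in fact
\[
\int\chi\,|1-f_\pm'|\,d\mu_n\lesssim1 .
\]
Hence $F=\chi(f_+-f_-)$ is $3$-Lipschitz on $X_n$, and
$\int\Lip F\,d\mu_n\lesssim1$.

On the other hand, $F$ is close to $2y$ on $X_n\cap B(o,T)$. So each point $z$
of $A_n=X_n\cap\bar B(o,T-2)$ has a $z'\in X_n$, at distance about $1/2$, with
$|F(z)-F(z')|>d(z,z')$. Moreover $\mu_n(A_n)\gtrsim T$. Scaling $(F/3,A_n)$
back to $X$ gives $[1/3,C/T,\rho,3Tr_n]$-tiles for $V=\R$ and $p=1$, with
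$\rho>0$ independent of $n$. As $T$ is arbitrary, $x\in E_{1/3}$. This set is
null by Theorem~\ref{thm:glue}.
\end{proof}

\subsection{Examples}
\begin{rem}[Disconnected blow-ups]
Let $Y_n$ consist of two copies of $\R^n$ with Lebesgue measure, where points
$x$ and $y$ in different copies are at distance $|x|+1+|y|$. This is a
doubling differentiability space, ruled by the first coordinate. We check that
\textbf{(Max)} holds exactly when $n\ge3$.

For $n\le2$ there are compactly supported $1$-Lipschitz functions on one copy
that equal $1$ on the unit ball and have arbitrarily small Dirichlet energy.
They have $Mf\ge1/2$ on that ball, so \textbf{(Max)} fails.

Let $n\ge3$, and let $f$ have Dirichlet energy $\En$. Pairs of points in the
same copy are handled by Remark~\ref{rem:PI}. Suppose that $x$ and $y$ lie in
different copies, at distance $\rho$, and that $|f(x)-f(y)|>\alpha\rho$. Then
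$|f|>\alpha\rho/4$ on a Euclidean ball of radius $\alpha\rho/4$, so Sobolev's
inequality gives $(\alpha\rho)^n\lesssim\En$. Since $|x|\le\rho$, these points
$x$ form a set of measure $\lesssim\alpha^{-n}\En$.

Thus $Y_n$ is biLipschitz to a generic blow-up, with the same measure, exactly
when $n\ge3$. The positive case recovers the phenomenon found in \cite{ScEx}.
\end{rem}

\begin{rem}[Dimension and weak gradients]
By Corollary~\ref{cor:prod} and Theorem~\ref{thm:real}, $\ell_\infty^n$ is a
blow-up at almost every point of a space of analytic dimension one. So the
analytic dimension can increase under a single blow-up, contrary to a
suggestion in the introduction of \cite{Sc}. (The measure on our space is only
asserted to be asymptotically doubling.)

Likewise, for $p>1$, Di Marino and Speight \cite{DS} constructed an
$A_q$-weight $w$ on $\R$, with $q>p$, for which the nonconstant curves have
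$p$-modulus zero. The plane $\ell_\infty^2$ with the measure $w(y)\,dt\,dy$ is
a PI-space, hence a generic blow-up. The coordinate $y$ has $\Lip y=1$, while
its $p$-weak gradient vanishes. So the identification of these two quantities,
proved in \cite[Sec.~5.2]{Sc} for regular iterated blow-ups, does not extend
to all generic blow-ups.
\end{rem}

\end{document}
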